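\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,a4wide,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cO}{{\cal O}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}
\newcommand{\sh}{{$^*$-ho\-mo\-mor\-phism}}

\newenvironment{proof}[1][Proof:]
{\begin{trivlist}\item[]\textbf{#1} }
{\hbox{}\nobreak\hfill\quad\hbox{$\square$}\end{trivlist}}

\begin{document}

\title{Strongly self-absorbing \Cs s, projections,\\ and the binomial formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We give a short proof of the theorem of Dadarlat and R\o rdam that one
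non-trivial projection forces a strongly self-absorbing \Cs{} to be
approximately divisible, of real rank zero, and $\cZ$-absorbing. The main
step is a binomial expansion in the Murray--von Neumann semiring. The proof
does not appeal to Haagerup's theorem on quasitraces.
\end{abstract}

\section{Introduction}

\noindent In the terminology of Toms and Winter \cite{TW1}, a separable unital
\Cs{} $D \ne \C$ is strongly self-absorbing when its embedding as the first
factor of $D \otimes D$ is approximately unitarily equivalent to an
isomorphism. Examples include the UHF algebras of infinite type, the Cuntz
algebras $\cO_2$ and $\cO_\infty$, and the Jiang--Su algebra $\cZ$. Dadarlat
and R\o rdam \cite[Theorem~2.5]{DR} proved that three properties coincide for
such an algebra: having a non-trivial projection, approximate divisibility,
and real rank zero. They also proved that each of them implies
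$D \cong D \otimes \cZ$.

The core of their argument, which draws on \cite[Lemma~6.4]{RW}, is a chain of
four lemmas that maps $M_2 \oplus M_3$ unitally into $D$. Two equivalent
orthogonal projections are enlarged recursively until what remains of the unit
is a high tensor power, and two further lemmas show that such powers become
smaller than any prescribed non-zero projection. Real rank zero is then
deduced from the work of Blackadar, Kumjian and R\o rdam \cite{BKR} together
with Haagerup's theorem that quasitraces on exact \Cs s are traces \cite{Haa}.
Absorption of $\cZ$ comes from a theorem of Toms and Winter \cite{TW2}.

Later work has aimed at greater generality. Winter \cite{W} obtained
$\cZ$-absorption without any projection, by extending the two smallness lemmas
to positive elements and constructing large order zero maps. Antoine, Perera
and Thiel \cite[Chapter~7]{APT} gave a version of his theorem for abstract
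Cuntz semirings, and the recent preprint \cite{OAI} treats infinite tensor
powers of arbitrary unital separable \Cs s without characters. Real rank zero
can be recovered from $\cZ$-absorption through \cite[Section~7]{R2}, but that
route uses Haagerup's theorem again, as well as the stable rank theorem of
\cite{R2}.

Our observation is that the remainder never has to be made small. Equivalence
classes of projections over $D$ form a commutative semiring, and in the
expansion of $1 = (f+kx)^n$ the only term that is not visibly a multiple of
$k$ is $f^n$. If $nx \ge f$, then the next term contains $k$ more copies of
$f^n$, and so $1$ has the form $ks+(k+1)t$. This computation replaces the
recursion and both smallness lemmas, and it works for all $k$ at once. Tensor
powers, the flip and simplicity are the same raw materials as in \cite{DR} and
\cite{RW}, and the semiring point of view is that of \cite{APT}. In place of
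Haagerup's theorem we use a few lines of averaging over commuting copies of
$D$. This device is due to Bruce and Geffen \cite[Section~4.1]{BG}, who apply
it to commuting conjugates of subgroups.

Section~2 contains the complete proof, in which the general theorems of
\cite{BKR} and \cite{TW2} on approximately divisible algebras are quoted as
they are in \cite{DR}. Section~3 is optional. It shows that those two
quotations can be removed as well, since both conclusions follow quickly from
the identity $1 = ks+(k+1)t$.

\section{Strongly self-absorbing \Cs s and division of the unit}

This section contains three short lemmas and the proof of the theorem.
Throughout the paper $D$ is a strongly self-absorbing \Cs, tensor products are
minimal, and $\gamma \colon D \otimes D \to D$ is a fixed isomorphism. We use
two basic facts, \cite[Theorem~1.6 and Corollary~1.12]{TW1}: $D$ is simple,
and any two unital endomorphisms of $D$ are approximately unitarily
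equivalent. As $D^{\otimes n} \cong D$, the same holds for any two unital
\sh s $D^{\otimes n} \to D$.

Let $V(D)$ be the monoid of Murray--von Neumann classes of projections in
matrix algebras over $D$.

\begin{lemma} \label{lm:semiring}
The product $[e][e'] = \gamma_*[e \otimes e']$ makes $V(D)$ a commutative
semiring with unit $1=[1_D]$, in which products of non-zero elements are
non-zero.
\end{lemma}

\begin{proof}
The product is well defined and additive in each variable, and
$e \otimes e' \ne 0$ when $e,e' \ne 0$. Approximately unitarily equivalent
\sh s induce the same map on $V$. The unit, commutative and associative laws
follow by applying this to the pairs $\gamma(\,\cdot \otimes 1)$ and $\Id$;
$\gamma$ and $\gamma \circ \mathrm{flip}$; and
$\gamma \circ (\gamma \otimes \Id)$ and $\gamma \circ (\Id \otimes \gamma)$.
\end{proof}

\begin{lemma} \label{lm:binomial}
Suppose that $D$ has a projection different from $0$ and $1$, and let
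$k \ge 2$. Then
\begin{equation} \label{eq:division}
1 = ks + (k+1)t
\end{equation}
for some non-zero $s,t \in V(D)$. Hence $M_k \oplus M_{k+1}$ embeds unitally
into $D$.
\end{lemma}

\begin{proof}
Write $1 = p+q$ with $p,q \in V(D)$ non-zero. Then $1 = (p+q)^k = f + kx$,
where $x = p^{k-1}q \ne 0$ and $f \ne 0$ is the sum of the other terms of the
expansion. Since $D$ is simple, $nx = f+z$ for some $n \ge 2$ and
$z \in V(D)$. Put $y = \sum_{j=2}^n \binom{n}{j} k^{j-1}x^jf^{n-j} \ne 0$.
Then
$$1 = (f+kx)^n = f^n + k(nx)f^{n-1} + ky = (k+1)f^n + k(zf^{n-1}+y),$$
which is \eqref{eq:division}. Thus $1_D$ is an orthogonal sum of $k$
projections of class $s$ and $k+1$ projections of class $t$. These are the
diagonal matrix units of a unital copy of $M_k \oplus M_{k+1}$.
\end{proof}

\noindent By a quasitrace on a unital \Cs{} $A$ we always mean a normalized
$2$-quasitrace in the sense of Blackadar and Handelman \cite{BH}. In
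particular, a quasitrace $\tau$ is linear on commutative sub-\Cs s and
satisfies $\tau(x^*x) = \tau(xx^*) \ge 0$ and
$\tau(a+ib) = \tau(a)+i\tau(b)$ for $x \in A$ and self-adjoint $a,b \in A$.
Two basic properties from \cite{BH}, recalled in \cite[Section~3]{Haa}, will
be needed: $\tau$ is norm continuous, and it descends to a quasitrace on the
quotient of $A$ by the closed ideal $I_\tau = \{x : \tau(x^*x)=0\}$.

\begin{lemma} \label{lm:quasitrace}
There is at most one quasitrace on $D$, and if it exists it is a trace.
\end{lemma}

\begin{proof}
A quasitrace $\tau$ on $D$ is continuous and unitarily invariant, so it is
invariant under all unital endomorphisms. For each $n$, an isomorphism
$D^{\otimes n} \cong D$ provides unital endomorphisms $\iota_1,\dots,\iota_n$
of $D$ with commuting ranges. Their average $m_n$ is a linear contraction, and
for self-adjoint $a,b \in D$ we have
$$\tau(m_n(a)) = \tau(a), \qquad \|[m_n(a),m_n(b)]\| \le 2\|a\|\|b\|/n.$$
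The first formula holds because the $\iota_j(a)$ commute, and the second
because $\iota_i(a)$ commutes with $\iota_j(b)$ for $i \ne j$. Given a free
ultrafilter $\omega$, the formula $\sigma((x_n)) = \lim_\omega \tau(x_n)$
defines a quasitrace on $\ell^\infty(D)$ with $c_0(D) \subseteq I_\sigma$. The
sequences $\tilde a = (m_n(a))$ and $\tilde b = (m_n(b))$ commute modulo
$I_\sigma$, whence
$$\tau(a+b) = \sigma(\tilde a+\tilde b) = \sigma(\tilde a)+\sigma(\tilde b)
= \tau(a)+\tau(b).$$
So $\tau$ is a trace. Uniqueness now follows as in
\cite[Proposition~2.10]{ER}. If $\tau,\tau'$ are tracial states, then the
tracial state $(\tau \otimes \tau') \circ \gamma^{-1}$ takes the same value at
$\gamma(a \otimes 1)$ and at $\gamma(1 \otimes a)$, that is,
$\tau(a) = \tau'(a)$.
\end{proof}

\noindent Recall from \cite{BKR} that a separable unital \Cs{} is
approximately divisible if, for each finite subset and each $\ep>0$, it has a
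unital finite-dimensional subalgebra without commutative summands whose unit
ball commutes with that subset to within $\ep$.

\begin{theorem}[Dadarlat--R\o rdam] \label{thm:main}
For a strongly self-absorbing \Cs{} $D$, each of the following statements
implies the other two:
\begin{enumerate}
\item some projection in $D$ is different from $0$ and $1$;
\item $D$ is approximately divisible;
\item $D$ has real rank zero.
\end{enumerate}
When they hold, $D \cong D \otimes \cZ$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Choose unitaries $u_n \in D \otimes D$ with
$u_n\gamma^{-1}(a)u_n^* \to a \otimes 1$ for all $a \in D$. The unital
endomorphisms $\rho_n(b) = \gamma(u_n^*(1 \otimes b)u_n)$ of $D$ satisfy
\begin{equation} \label{eq:central}
\sup_{\|b\| \le 1} \|[\rho_n(b),a]\| \le
2\|u_n\gamma^{-1}(a)u_n^* - a \otimes 1\| \to 0, \qquad a \in D.
\end{equation}
Apply them to the copy of $M_2 \oplus M_3$ given by Lemma~\ref{lm:binomial}.

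(ii) $\Rightarrow$ (iii). By \cite[Theorem~1.4]{BKR}, a simple approximately
divisible \Cs{} whose quasitraces are distinguished by projections has real
rank zero. By Lemma~\ref{lm:quasitrace} there is nothing to distinguish.

(iii) $\Rightarrow$ (i). An algebra of real rank zero is the closed linear
span of its projections, and $D \ne \C$.

The last assertion holds because separable approximately divisible \Cs s
absorb $\cZ$, \cite[Theorem~2.3]{TW2}.
\end{proof}

\section{Direct proofs of real rank zero and $\cZ$-absorption}

We now show how to dispense with the results of \cite{BKR} and \cite{TW2}
quoted above. Since (ii) obviously implies (i) in Theorem~\ref{thm:main}, it
is enough to derive real rank zero and $\cZ$-absorption from (i). So we assume
from here on that $D$ has a non-trivial projection. For $k \ge 2$ let
$e_k \in D$ be a projection of class $s+t$, with $s,t$ as in
\eqref{eq:division}. Then
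\begin{equation} \label{eq:ek}
k[e_k] \le 1 \le (k+1)[e_k].
\end{equation}

Let $W(D)$ be the Cuntz semigroup, and write $\langle a \rangle$ for the class
of a positive element $a$. A dimension function is an additive order
preserving map $W(D) \to [0,\infty]$. For a quasitrace $\tau$ and $h \ge 0$,
put $d_\tau(h) = \lim_n \tau(h^{1/n})$. We need two general facts.
\begin{itemize}
\item[(a)] Suppose that $W(D)$ is almost unperforated, i.e., that
$(k+1)x \le ky$ always implies $x \le y$. If $x$ is below a multiple of $y$,
and $d(x)<1$ for every dimension function $d$ with $d(y)=1$, then $x \le y$.
This is a Hahn--Banach type statement, \cite[Proposition~3.2]{R2}.
\item[(b)] For each dimension function $d$ with $d(1_D)=1$ there is a
quasitrace $\tau$ such that $d_\tau \le d$, with equality on projections. See
\cite[Proposition~4.1]{R1} and \cite[Theorem~II.2.2]{BH}.
\end{itemize}
The next lemma follows R\o rdam's argument in \cite[Section~4]{R2}, with $e_k$
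in the place of an element of $\cZ$.

\begin{lemma} \label{lm:comparison}
Let $e \in D$ be a projection and let $h \in D$ be positive and non-zero. If
$\tau(e) < d_\tau(h)$ for every quasitrace $\tau$ (a vacuous condition if
there is none), then $e$ is equivalent to a projection in $\overline{hDh}$.
\end{lemma}

\begin{proof}
Suppose that $(k+1)\langle a \rangle \le k\langle b \rangle$ in $W(D)$, where
we may assume $k \ge 2$. By \eqref{eq:ek},
$$\langle a \otimes 1 \rangle \le (k+1)\langle a \otimes e_k \rangle \le
k\langle b \otimes e_k \rangle \le \langle b \otimes 1 \rangle$$
in $W(D \otimes D)$. Since $\gamma(\,\cdot \otimes 1)$ is approximately inner,
$\langle a \rangle \le \langle b \rangle$. Thus $W(D)$ is almost unperforated.

By simplicity, $\langle 1_D \rangle$ is below a multiple of
$\langle h \rangle$. So if $d$ is a dimension function with $d(h)=1$, then
$\lambda = d(1_D)$ lies in $[1,\infty)$. Applying (b) to $d/\lambda$ gives a
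quasitrace $\tau$ with
$d(e) = \lambda\tau(e) < \lambda d_\tau(h) \le d(h) = 1$. By (a),
$\langle e \rangle \le \langle h \rangle$. As $e$ is a projection, $e = x^*hx$
for some $x \in D$, and $h^{1/2}xx^*h^{1/2}$ is the required projection.
\end{proof}

\noindent The perturbation below is modelled on the familiar proof that purely
infinite simple \Cs s have real rank zero, \cite{Z}, \cite{BP}; that proof is
the case $p_+=p_-=0$. For a related block matrix argument see
\cite[Theorem~6.1]{ELNW}. Unlike \cite[Proposition~7.1]{R2}, we do not need
stable rank one.

\begin{proposition} \label{prop:rr0}
Every self-adjoint $a \in D$ is a limit of invertible self-adjoint elements.
\end{proposition}

\begin{proof}
We may assume that $a$ is not invertible. By Lemma~\ref{lm:quasitrace}, either
$D$ has no quasitrace, or it has exactly one, $\tau$, which is a trace and is
faithful by simplicity. Let $\ep>0$. In the second case we require that
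$\pm\ep$ are not atoms of the spectral measure of $a$ with respect to $\tau$,
which excludes only countably many $\ep$. The elements
$$h_+ = (a-\ep)_+, \qquad h_- = (-a-\ep)_+, \qquad h_0 = (\ep-|a|)_+$$
are pairwise orthogonal, and $h_0 \ne 0$. We first find projections
$p_j \in \overline{h_jDh_j}$, $j \in \{+,-,0\}$, such that
$r = 1-p_+-p_--p_0$ is equivalent to a subprojection of $p_0$.

If there is no quasitrace, take $p_+=p_-=0$ and apply
Lemma~\ref{lm:comparison} twice, first to get $p_0 \sim 1$ and then to get
$r \precsim p_0$. Otherwise $\sum_j d_\tau(h_j)=1$ and
$\delta = d_\tau(h_0)>0$. By \eqref{eq:ek}, the numbers $i\tau(e_k)$ with
$0 \le i \le k$ and $k \ge 2$ are traces of projections in $D$ and are dense
in $[0,1]$. Lemma~\ref{lm:comparison} therefore gives $p_j$ with
$\tau(p_j) > d_\tau(h_j)-\delta/4$ (take $p_j=0$ if $h_j=0$). Then
$\tau(r) < 3\delta/4 < \tau(p_0)$, and the same lemma gives $r \precsim p_0$.

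Choose $v$ with $v^*v=r$ and $r' = vv^* \le p_0$, and put
$$q = 1-r-r', \qquad w = p_+ - p_- + (p_0-r') + v + v^*, \qquad
b = h_+-h_-+\ep w.$$
Here $w$ is a self-adjoint unitary, so $b=b^*$ and $\|a-b\| \le 2\ep$. The
compression
$$qbq = p_+(h_++\ep)p_+ - p_-(h_-+\ep)p_- + \ep(p_0-r')$$
is invertible in $qDq$. Moreover $br' = \ep v^*$, because $h_\pm p_0=0$. With
respect to the decomposition $1 = r+q+r'$ we thus have
$$b = \begin{pmatrix} * & * & \ep v^* \\ * & qbq & 0 \\ \ep v & 0 & 0
\end{pmatrix}, \qquad
b(q+v+v^*) = \begin{pmatrix} \ep r & * & * \\ 0 & qbq & * \\ 0 & 0 & \ep r'
\end{pmatrix}.$$
The second matrix is triangular with invertible diagonal entries, and
$q+v+v^*$ is unitary. Hence $b$ is invertible.
\end{proof}

\noindent The remaining argument is that of \cite{TW2}. It is short here
because Lemma~\ref{lm:binomial} supplies matrix blocks of every size. By
\cite{JS}, $\cZ$ is strongly self-absorbing and is the closure of an
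increasing sequence of unital subalgebras $A_n$, each a prime dimension drop
algebra. By \cite[Theorem~2.2]{TW1}, a separable unital \Cs{} $A$ therefore
absorbs $\cZ$ once $\cZ$ maps unitally into
$(\ell^\infty(A)/c_0(A)) \cap A'$.

\begin{proposition} \label{prop:Z}
$D \cong D \otimes \cZ$.
\end{proposition}

\begin{proof}
Evaluation at the two endpoints gives unital representations of $A_n$ of
coprime dimensions. Taking direct sums, we get unital representations of every
sufficiently large dimension. So $A_n$ maps unitally into $M_k \oplus M_{k+1}$
for large $k$, and Lemma~\ref{lm:binomial} yields a unital \sh{}
$\psi_n \colon A_n \to D$. For $x \in \bigcup_n A_n$ the element
$\rho_n(\psi_n(x))$ is defined for all large $n$. By \eqref{eq:central}, these
sequences define a contractive unital \sh{} from $\bigcup_n A_n$ into
$(\ell^\infty(D)/c_0(D)) \cap D'$, and it extends to $\cZ$ by continuity.
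\end{proof}

\end{document}
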